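\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\cA{{\cal A}}
\newcommand\cB{{\cal B}}
\newcommand\cG{{\cal G}}
\newcommand\cT{{\cal T}}
\newcommand\bg{{\mathbf g}}
\newcommand\one{{\mathbf 1}}
\newcommand\dd{\,\mathrm{d}}

\begin{document}
\title{Transcendence and undecidability of packing densities of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The packing density of a permutation is the largest density that it can have as a pattern in large permutations,
i.e., the maximum of a single coordinate over the feasible region of pattern densities.
Determining packing densities is a problem posed by Wilf in 1992, and it is open already for patterns of size four.
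We show that the problem has no general solution in two senses.
First, we give explicit permutations whose packing densities are transcendental.
Second, we prove that no algorithm decides whether two given permutations have the same packing density.
The latter proof encodes a system of Diophantine equations in the rare atypical copies of one permutation in its optimal permuton.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many extremal problems ask about the shape of the feasible region,
which consists of the vectors of densities that small substructures can have in a large structure.
The dimension of this region was found by Erd\H os, Lov\'asz and Spencer~\cite{ErdLS79} for graphs and
by Garbe, Kr\'al', Malekshahian and Penaguiao~\cite{GarKMP23} for permutations.
Its boundary is far less understood; see~\cite{KenKRW20} and the survey~\cite{BorFW26}.
The most basic question on the boundary is how far the region extends along one coordinate axis.
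For permutations, this is the \emph{packing problem}, raised by Wilf in 1992:
given a permutation $\sigma$, determine its \emph{packing density} $\delta(\sigma)$,
the limit of the maximum density of $\sigma$ in permutations of size $n$.

Galvin, Kleitman and Stromquist independently showed that $\delta(132)=2\sqrt3-3$, and
packing densities are known for several families of patterns, mostly layered ones~\cite{Pri97,AlbAHHS02,Has02}.
For some patterns of size four, only close numerical bounds are available~\cite{BalHLPUV15,SliS18};
in the case of $2413$, Presutti and Stromquist~\cite{PreS10} conjectured that an intricate recursive construction is optimal.
As far as we know, all packing densities determined so far are algebraic numbers.
Our first result shows that this is not the case in general.
Let $\sigma_M$ be the permutation
\[2M+4,\;2M+5,\;1,\;2M+6,\;2,\;3,\quad M+3,M+2,\ldots,4,\quad 2M+3,2M+2,\ldots,M+4.\]

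\begin{theorem}
\label{thm:trans}
For every sufficiently large $M$,
\[\delta(\sigma_M)=\frac{243}{8}\cdot\frac{(2M+6)!\,M^{2M}}{(2M+6)^{2M+6}\,M!^2}\cdot\exp\left(-2\sqrt7\,\arctan\frac{1}{\sqrt7}\right).\]
In particular, $\delta(\sigma_M)$ is transcendental.
\end{theorem}

One might still hope for a procedure that expresses every packing density in some wider class of numbers
in which exact computations are possible. Our main result rules this out.

\begin{theorem}
\label{thm:undec}
It is undecidable whether two given permutations have the same packing density.
More precisely, from a system of Diophantine equations one can compute
permutations $\sigma$ and $\sigma'$ of the same size such that
$\delta(\sigma)>\delta(\sigma')$ if the system has a solution in positive integers, and
$\delta(\sigma)=\delta(\sigma')$ otherwise.
\end{theorem}

The difficulty lies only in exactness:
examining all permutations of size $n$ determines $\delta(\sigma)$ up to an error of $\lvert\sigma\rvert^2/n$.
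Theorem~\ref{thm:undec} also implies that, if ZFC is consistent,
then there are two permutations whose packing densities are equal but not provably so in ZFC.
We do not know whether comparing $\delta(\sigma)$ with a given rational number is decidable.

The closest earlier result is the theorem of Hatami and Norine~\cite{HatN11} that
linear inequalities between homomorphism densities of graphs are undecidable;
see~\cite{CheLMW24} for tournaments.
We follow Hatami and Norine in using a theorem of Bollob\'as~\cite{Bol76} to make integers appear.
In their setting, the equation is written into the coefficients of a linear combination of densities.
The packing problem has no coefficients, and most of our work goes into creating them.
Our permutation $\sigma$ has long monotone blocks, which determine the optimal permuton except for a few tiny parts.
Typical copies of $\sigma$ have one point in each of these parts and do not see their contents.
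The contents are therefore decided by atypical copies, which we design to add up to a prescribed objective function.
Since the optimal permuton adapts to these copies, however rare they are,
the design must be balanced so that the adaptation keeps the ratios of the coefficients exactly.

Both theorems use a structural lemma, proven in Section~\ref{sec:optimal},
which is similar in spirit to the result of Hatami, Hirst and Norine~\cite{HatHN14} on the inducibility of blow-ups of graphs.
In Section~\ref{sec:trans}, the lemma reduces Theorem~\ref{thm:trans} to maximizing the density of the subword $aababb$ in binary words.
This step was prompted by an observation that we know from work of Kenyon:
the maximum density of the subword $abab$ involves the number $e^{-2}$.
Theorem~\ref{thm:undec} is proven in Section~\ref{sec:undec}.

\section{Preliminaries}
\label{sec:prelim}

In this section, we fix notation and collect the facts on permutations and their limits that we need.
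We write $[n]$ for $\{1,\ldots,n\}$.

\subsection{Permutations}

We view a permutation $\pi$ of size $\lvert\pi\rvert=n$ as the set of its \emph{entries} $(i,\pi(i))$,
each having a position and a value.
An entry \emph{separates} two other entries if it lies between them in position or in value.
This happens in particular if it forms an inversion with exactly one of them.
An \emph{interval} is a set of entries with consecutive positions and consecutive values.
The \emph{inflation} $\pi[\tau_1,\ldots,\tau_n]$ is obtained by replacing the $j$-th entry of $\pi$
with an interval forming the permutation $\tau_j$; these intervals are its \emph{blocks}.
Direct sums $\oplus$ and skew sums $\ominus$ are the inflations of increasing and decreasing permutations, respectively.
A permutation is \emph{layered} if it is a direct sum of decreasing permutations or, equivalently, if it avoids $231$ and $312$.

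A permutation of size at least four is \emph{simple} if all its proper intervals are single entries.
A simple permutation is not layered, each of its entries is in an inversion, and
its first and last entries have neither the largest nor the smallest value.
Every proper interval of an inflation of a simple permutation is contained in one block~\cite{AlbA05}.

\subsection{Permutation limits}

A \emph{permuton} is a probability measure $\Pi$ on $[0,1]^2$ with uniform marginals, and
$d(\tau,\Pi)$ is the probability that $\lvert\tau\rvert$ independent points sampled from $\Pi$ form the pattern $\tau$.
Permutons are the limits of permutations and are determined by their densities~\cite{HopKMRS13}.
In particular, $\delta(\tau)=\max_\Pi d(\tau,\Pi)\ge 1/\lvert\tau\rvert!$.

A \emph{weighted permuton} is a finite measure $\mu$ on the plane whose marginals have no atoms; its mass is denoted by $\lvert\mu\rvert$.
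Normalizing $\mu$ and reparameterizing the axes yields a permuton, which defines $d(\tau,\mu)$.
We identify weighted permutons with the same mass and the same densities.
A \emph{copy} of $\tau$ is a set of points forming $\tau$. The measure of the set of copies of $\tau$ in $\mu$ is
\[Z(\tau,\mu)=\frac{\lvert\mu\rvert^{\lvert\tau\rvert}}{\lvert\tau\rvert!}\,d(\tau,\mu).\]
An increasing or decreasing \emph{segment} is a weighted permuton supported on an increasing or decreasing line.
The \emph{blow-up} $\pi[\mu_1,\ldots,\mu_n]$ consists of weighted permutons $\mu_j$, its \emph{parts},
placed in boxes arranged as the entries of $\pi$.
A copy of an inflation of $\pi$ in a blow-up of $\pi$ is \emph{standard} if the $j$-th block lies in the $j$-th part for every $j$.

\begin{lemma}
\label{lm:simple}
Consider a copy of an inflation of a simple permutation $\pi$ in a blow-up of a permutation $\rho$.
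If the copy does not lie in one part, then $\rho$ contains $\pi$;
if in addition $\lvert\rho\rvert=\lvert\pi\rvert$, then $\rho=\pi$ and the copy is standard.
\end{lemma}

\begin{proof}
The points of the copy in any one part form a proper interval, so they belong to one block.
Hence, different blocks use disjoint sets of parts, and both claims follow.
\end{proof}

\subsection{Patterns of size three}

Let $\cG=\{123,132,213,321\}$ be the set of layered permutations of size three, and set
\[\Delta(\mu)=d(231,\mu)+d(312,\mu).\]
Note that $d(\tau,\mu)\le\lvert\tau\rvert^3\Delta(\mu)$ whenever $\tau$ is not layered.
The next lemma is a quantitative form of Stromquist's symmetrization argument for layered patterns (see~\cite{AlbAHHS02}).

\begin{lemma}
\label{lm:layered}
If $g$ is $132$, $213$ or a monotone permutation of size at least two,
then $d(g,\mu)\le\delta(g)-\Delta(\mu)/4$ for every $\mu$.
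\end{lemma}

\begin{proof}
The monotone case holds since both $d(12,\mu)$ and $d(21,\mu)$ are at least $\Delta(\mu)/3$.
By symmetry, it remains to treat $g=132$.
In a finite poset, let $X$ be the number of triples with one element below two incomparable elements, and
let $Y$ be the number of triples with exactly one comparable pair.
If the entries of a permutation are ordered coordinatewise,
then $X$ counts the copies of $132$ and $Y$ those of $231$ and $312$.

Choose a uniformly random ordered pair of distinct elements and, if they are incomparable,
replace the first with an incomparable twin of the second.
Condition on an incomparable pair $\{u,v\}$ being chosen.
The triples containing only one of $u$ and $v$ contribute nothing to the expected changes of $X$ and $Y$.
So $X$ increases in expectation by half the number of elements below exactly one of $u$ and $v$, and
$Y$ decreases in expectation by the number of its triples that contain both $u$ and $v$.
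Summed over all incomparable pairs, these quantities are $Y/2$ and $2Y$.
Hence, when the step is repeated, the expectation of $X+Y/4$ is constant and that of $Y$ tends to zero.
Posets with $Y=0$ come from layered permutations,
so $X+Y/4$ is at most the maximum number of copies of $132$ in a permutation of the same size.
The lemma follows by passing to the limit.
\end{proof}

Set $\xi(\mu)=d(21,\mu)$ and $\eta(\mu)=(d(123,\mu)+3d(21,\mu)-1)/2$.
The direct sum of $n$ decreasing segments of equal mass has $(\xi,\eta)=(1/n,1/n^2)$, and
an increasing segment has $(\xi,\eta)=(0,0)$.
Bollob\'as~\cite{Bol76} proved that the limit pairs of edge and triangle densities of graphs
lie in the closed convex hull of the points $(1-1/n,(1-1/n)(1-2/n))$.
Applying this to the graph of non-inversions gives the following.

\begin{proposition}
\label{prop:hull}
For every $\mu$, the point $(\xi(\mu),\eta(\mu))$ lies in the convex hull of the points $(x,x^2)$ with $x\in\{0,1,1/2,1/3,\ldots\}$.
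\end{proposition}

\section{Optimal permutons}
\label{sec:optimal}

In this section, we describe the optimal permutons of patterns that consist mostly of long monotone blocks.
A \emph{scheme} is a permutation in which each entry is either \emph{heavy} or \emph{light}.
A heavy entry is marked as increasing ($\nearrow$) or decreasing ($\searrow$), and a light entry carries a permutation.
The \emph{$M$-inflation} of a scheme replaces each heavy entry with the monotone permutation of size $M$ of the marked direction, and
each light entry with the permutation it carries.
A \emph{blow-up of a scheme} is a blow-up in which each heavy part is a segment of the marked direction; light parts are arbitrary.

Suppose that a scheme has $h\ge 1$ heavy entries.
Giving mass $1/h$ to each heavy entry and mass zero to each light entry
represents the entries by diagonals of squares and by points of the grid with step $1/h$ in $[0,1]^2$.
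We call these sets \emph{pieces}, and we call the scheme \emph{separated} if they are pairwise disjoint.
Disjoint pieces are at $\ell_\infty$-distance at least $1/(2h)$.
Two entries separated by a heavy entry have disjoint pieces.

\begin{lemma}
\label{lm:rigid}
The following holds for every separated scheme and every $M$ exceeding a bound computable from the scheme.
Let $\tau$ be the $M$-inflation, let $k_j$ be the size of its $j$-th block, and let $K=\lvert\tau\rvert$.
Let $b_\rho$ be finitely many non-negative reals indexed by permutations such that $\sum_\rho b_\rho\lvert\rho\rvert^3\le 2^{-M}$.
Then every permuton $\Pi$ maximizing
\begin{equation}
d(\tau,\Pi)+\sum_\rho b_\rho\, d(\rho,\Pi)
\label{eq:obj}
\end{equation}
is a blow-up of the scheme, and its $j$-th part has mass between $k_j/(5K)$ and $3k_j/K$.
\end{lemma}

\begin{proof}
Let $n$ be the number of entries and let $g_j$ be the permutation carried by a light entry $j$.
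We write $c$ for positive constants computable from the scheme.
Set $m(x)=K!\prod_j x_j^{k_j}/k_j!$ and let $m_*$ be the value of $m$ at $x_j=k_j/K$.
Since $m_*$ is the largest probability in a multinomial distribution, $m_*\ge(K+1)^{-n}$.
If $\sum_j x_j\le 1$ and $z_j=Kx_j/k_j$, then
\begin{equation}
m(x)\le m_*\prod_j\left(z_je^{1-z_j}\right)^{k_j}\le m_*.
\label{eq:multi}
\end{equation}
A suitable blow-up shows that the maximum of \eqref{eq:obj} is at least $v=m_*\prod_j\delta(g_j)\ge cm_*$.

Fix a maximizer $\Pi$.
Let $U_j$ be the set of points within $\ell_\infty$-distance $1/(5h)$ of the $j$-th piece, and let $x_j=\Pi(U_j)$.
The sets $U_j$ are disjoint.
Call a sample of $K$ points \emph{proper} if it forms $\tau$ with the $j$-th block in $U_j$ for every $j$, and
\emph{stray} if it forms $\tau$ but is not proper.
In a stray sample, a coordinate of some point differs from its rank divided by $K$ by at least $1/(6h)$.
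By the Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Mas90},
a sample is stray with probability at most $e^{-cM}$, even if one or two of its points are prescribed.
Hence, the probability $p$ of a proper sample is at least $v/2$.

Call a sample \emph{admissible} if it has $k_j$ points in each $U_j$ and, for every light $j$, these points form $g_j$.
This has probability $p'=m(x)\prod_j d(g_j,\Pi|_{U_j})$.
As $p'\ge p\ge v/2$, we get $m(x)\ge m_*/2$ and $d(g_j,\Pi|_{U_j})\ge c$.
By \eqref{eq:multi}, every $z_j$ lies in $[1/5,3]$.

We next use that multiplying $\Pi$ by $1+\varepsilon f$, where $f$ is bounded and has mean zero, cannot increase \eqref{eq:obj}.
So the first variation of \eqref{eq:obj} at a point $u$ is the same for almost all $u$.
Stray samples and the terms with $b_\rho$ contribute at most $Ke^{-cM}+2^{-M}$ to it.
Therefore, for almost every $u$, a sample whose first point is $u$ is proper with probability at least $p/2$.
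It follows that the sets $U_j$ cover almost every point.
If $j$ is light and $u\in U_j$, let $r(u)$ be the probability that $u$ and $k_j-1$ random points of $U_j$ form $g_j$.
A sample whose first point is $u$ is proper with probability at most $m(x)r(u)/z_j$, so $r(u)\ge c$ almost everywhere.

We now redefine the horizontal and vertical orders of the points.
Points from different sets $U_j$ are ordered as in the scheme.
Inside a heavy $U_j$, we keep the horizontal order and make the set monotone in the marked direction.
Inside a light $U_j$, we change nothing.
The result is a blow-up $\Pi'$ of the scheme.
Let $q$ be the measure of the \emph{bad} pairs, i.e., the pairs whose relative position has changed.
Every admissible sample forms $\tau$ in $\Pi'$, and it is proper exactly if it has no bad pair.
For some $j$ and $j'$, a random pair from $U_j\times U_{j'}$ is bad with probability at least $q/n^2$.
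The two points of a bad pair are never in the same light set, so the bound on $r(u)$ gives $p'-p\ge cm_*q$.
On the other hand, the stray samples with a bad pair have probability at most $K^2e^{-cM}q$, and
the sum in \eqref{eq:obj} changes by at most $2^{-M}q$.
Hence, $\Pi'$ is better than $\Pi$ unless $q=0$, and we conclude that $\Pi=\Pi'$.
\end{proof}

\section{Transcendence}
\label{sec:trans}

We start with an extremal problem on words.
A \emph{path} is a pair of non-decreasing functions $x,y:[0,2]\to[0,1]$ with $x(t)+y(t)=t$.
Any two atomless probability measures on a line become $\mathrm{d}x$ and $\mathrm{d}y$ for some path after a reparameterization.
Set $z=1-y$ and
\[U(t)=\int_0^t x^2\dd y,\qquad V(t)=\int_t^2 z^2\dd x,\qquad J=\int_0^2 Uz^2\dd x=\int_0^2 x^2V\dd y.\]
If three letters $a$ are sampled from $\mathrm{d}x$ and three letters $b$ from $\mathrm{d}y$,
then they spell $aababb$ with probability $9J$.
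The set of paths is compact under uniform convergence and $J$ is continuous, so $J$ has a maximum $J^*>0$.

Inserting a small mass of letters $a$, respectively $b$, at time $t$ increases $J$ at the rate
\[R_a(t)=U(t)z(t)^2+2\int_t^2xV\dd y,\qquad\mbox{respectively}\qquad R_b(t)=x(t)^2V(t)+2\int_0^tUz\dd x.\]
Set $G_a=3J-R_a$, $G_b=3J-R_b$ and $\psi=2xV+2zU-x^2z^2$. Differentiation gives
\begin{equation}
\mathrm{d}G_a=\psi\dd y,\qquad \mathrm{d}G_b=-\psi\dd x,\qquad \mathrm{d}\psi=(2V-4xz^2)\dd x+(4x^2z-2U)\dd y.
\label{eq:diff}
\end{equation}
Since $J$ is homogeneous of degree three in each of the two measures,
we have $\int G_a\dd x=\int G_b\dd y=0$, and both $J+\varepsilon R_a$ and $J+\varepsilon R_b$ are at most $(1+\varepsilon)^3J^*$.
So there is a constant $C$ such that every path with $J\ge J^*-\varepsilon^2$, where $0<\varepsilon\le 1$, satisfies
\begin{equation}
G_a,G_b\ge-C\varepsilon,\qquad\int\lvert G_a\rvert\dd x\le C\varepsilon,\qquad\int\lvert G_b\rvert\dd y\le C\varepsilon.
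\label{eq:lagr}
\end{equation}

\begin{lemma}
\label{lm:word}
It holds that $6J^*=\exp\left(-2\sqrt7\arctan(1/\sqrt7)\right)$.
Moreover, on every optimal path, the set of times with $1/2<x<3/4$ has positive $\mathrm{d}y$-measure.
\end{lemma}

\begin{proof}
Fix an optimal path.
By \eqref{eq:lagr}, the functions $G_a$ and $G_b$ are non-negative and vanish on the supports of $\mathrm{d}x$ and $\mathrm{d}y$, respectively.
Since $G_b(0)=G_a(2)=3J$,
the set $\{G_b>0\}$ has a component $[0,t_0)$, on which $y=0$, and
the set $\{G_a>0\}$ has a component $(t_1,2]$, on which $x=1$.

Suppose that $\{G_b>0\}$ has another component.
Then $y$ is constant on it, $x$ and $z$ are positive on its closure, and $G_b$ vanishes at both its ends.
At its left end, we have $\psi\le 0$ and hence $2V\le xz^2$.
By \eqref{eq:diff}, $\psi$ strictly decreases along the component, so $G_b$ strictly increases, which is impossible.
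Reversing time and exchanging the letters preserves the problem, so $\{G_a>0\}$ has no other component either.
Thus $G_a=G_b=0$ on $[t_0,t_1]$.
We have $t_0<t_1$ because $J>0$, and \eqref{eq:diff} yields that $\psi=0$ on $[t_0,t_1]$.
Evaluating $\psi$ and $G_b$ at $t_0$, and $\psi$ and $G_a$ at $t_1$, we obtain
\[6J=x(t_0)^3=z(t_1)^3.\]

On $[t_0,t_1]$, set $u=U/(x^2z)$, $v=V/(xz^2)$, $X=\log x$ and $Y=-\log z$. Then
\[\mathrm{d}u=(1+u)\dd Y-2u\dd X\qquad\mbox{and}\qquad\mathrm{d}v=2v\dd Y-(1+v)\dd X,\]
and $\psi=0$ means that $u+v=1/2$. It follows that
\[(4-2u)\dd Y=(3+2u)\dd X\qquad\mbox{and}\qquad 3\dd Y=\frac{3+2u}{2u^2-u+1}\dd u.\]
As $u(t_0)=0$ and $u(t_1)=1/2$, we conclude that
\[-\log 6J=\int_0^{1/2}\frac{3+2u}{2u^2-u+1}\dd u=2\sqrt7\,\arctan\frac{1}{\sqrt7}.\]
Finally, $x(t_0)\approx 0.53$ and $y$ strictly increases on $[t_0,t_1]$, which gives the second claim.
\end{proof}

We also need that the two letters are well mixed at the end of every nearly optimal path.

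\begin{lemma}
\label{lm:mixed}
There is $c>0$ such that the following holds for every $h\in(0,1/4]$ and every path with $J\ge J^*-ch^6$.
With probability at least $ch^2$, one random letter $a$ and three random letters $b$
spell $babb$ and all lie at times with $x\ge 1-h$.
\end{lemma}

\begin{proof}
We use \eqref{eq:lagr} with $\varepsilon=\sqrt{c}\,h^3$, and we choose $c$ last.
Since $R_a\le 3z^2$, the bound on $\int\lvert G_a\rvert\dd x$ gives an absolute constant $c_0\in(0,1)$ such that
$z\ge c_0$ whenever $x\le 1-h/4$.
By Lemma~\ref{lm:word} and compactness, we may also assume that the times with $1/2<x<3/4$ have $\mathrm{d}y$-measure at least $c_0$.
As $V\le(1-x)z^2$, we get from \eqref{eq:diff} that
\begin{equation}
\mathrm{d}\psi\le-z^2\dd x+4\dd y\qquad\mbox{whenever }x\ge 1/2.
\label{eq:psi}
\end{equation}
Choose times $s_0<\cdots<s_4$ with $x(s_i)=1-h+ih/8$, and set $\kappa=c_0^2h/16$.
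It suffices to show that $y(s_4)-y(s_0)\ge\kappa/4$,
since the probability in question is then at least $(\kappa/4)(h/4)c_0^2$.

Suppose that $y(s_4)-y(s_0)<\kappa/4$.
If $\psi(s_2)\le 0$, then $\psi\le-\kappa$ on $[s_3,s_4]$ by \eqref{eq:psi}, and so
$G_b(s_4)\ge\kappa h/8-C\varepsilon\ge\kappa h/16$.
After $s_4$, the function $\psi$ stays non-positive, and so $G_b$ does not decrease, until $y$ has grown by $\kappa/4$.
As $z(s_4)\ge c_0$, we obtain $\int\lvert G_b\rvert\dd y\ge\kappa^2h/64$.
If $\psi(s_2)\ge 0$, then $\psi\ge\kappa$ on $[s_0,s_1]$ and $G_b(s_0)\ge\kappa h/16$.
We then go backward from $s_0$ and obtain the same bound, since $y$ drops by $\kappa/4$ before $x$ drops below $1/2$.
If $c$ is small, this bound contradicts \eqref{eq:lagr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
The first six entries of $\sigma_M$ form the pattern $451623$.
It consists of an upper and a lower increasing sequence, whose entries we call $a$ and $b$, interleaved as $aababb$.
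Define $m$ and $m_*$ as in the proof of Lemma~\ref{lm:rigid} for the block sizes $3,3,M,M$.
By Lemma~\ref{lm:word}, we have to show that $\delta(\sigma_M)=9J^*m_*$.

Call a permuton \emph{split} if it consists of a direct sum of two decreasing segments and
of two measures $\mu_a$ and $\mu_b$ to the left of them, with $\mu_a$ above and $\mu_b$ below both segments.
The measures $\mu_a$ and $\mu_b$ may overlap horizontally, and their horizontal marginals define a path.
Let $\gamma$ be the probability that three points from $\mu_a$ and three points from $\mu_b$ form $451623$.
Then $\gamma\le 9J^*$, with equality if the path is optimal and both measures are increasing.
This gives $\delta(\sigma_M)\ge 9J^*m_*$.

Let $\Pi$ be an optimal permuton for $\sigma_M$.
We run the proof of Lemma~\ref{lm:rigid} with $v=9J^*m_*$ and with four pieces:
the two decreasing diagonals and the points $(0,1)$ and $(0,0)$.
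The neighborhoods $U_a$ and $U_b$ of the two points are treated jointly.
That is, an admissible sample has three points in each of them and these six points form $451623$,
the number $r(u)$ is the probability that $u$ is completed to such six points, and
pairs inside $U_a\cup U_b$ are not reordered (note that $U_a$ lies above $U_b$).
Every bad pair then has a point in a heavy set, and all the estimates are unchanged.
We obtain that $\Pi$ is split, that its masses satisfy $m(x)\ge m_*/2$, and
that $\lvert\mu_a\rvert$ and $\lvert\mu_b\rvert$ are at most $9/\lvert\sigma_M\rvert$.

Let $\iota$ be the larger of $d(21,\mu_a)$ and $d(21,\mu_b)$.
We claim that $\gamma\le 9J^*-c'\iota^6$ for an absolute constant $c'>0$.
By the symmetry of the word, we may assume that $\iota=d(21,\mu_a)>0$. Set $h=\iota/4$.
If $J<J^*-ch^6$, the claim holds.
Otherwise, two letters $a$ form an inversion and both have $x<1-h$ with probability at least $\iota/2$, and
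Lemma~\ref{lm:mixed} gives $\gamma\le 9J-ch^2\iota/2$. This proves the claim.

Consider a copy of $\sigma_M$ in $\Pi$.
If both decreasing blocks meet the segments, then the first block meets the first segment and the second block meets the second one.
The relative position to these two points forces every other point into its intended part.
Such copies contribute $m(x)\gamma$ to the density.
Every other copy has a decreasing sequence of $\ell=\lceil M/2\rceil$ points in $\mu_a$ or in $\mu_b$.
Such a sequence contains six disjoint inversions, so
\[d(\sigma_M,\Pi)\le m(x)\left(9J^*-c'\iota^6\right)+2\cdot\frac{9^\ell}{\ell!}\,\iota^6\le 9J^*m_*\]
for large $M$. This proves the formula.

Finally, $\exp(2i\arctan(1/\sqrt7))=(3+i\sqrt7)/4$.
Hence, $6J^*$ is a value of $\left((3+i\sqrt7)/4\right)^{i\sqrt7}$,
which is transcendental by the Gelfond--Schneider theorem~\cite{Bak75}.
\end{proof}

\section{Undecidability}
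\label{sec:undec}

We prove Theorem~\ref{thm:undec} in three stages.
We first turn a Diophantine system into an objective function of several permutons.
We then express this function as the count of copies of one pattern in a host, and
finally we force the host to appear in an optimal permuton.

\subsection{The objective function}

By Matiyasevich's theorem~\cite{Mat70}, it is undecidable whether a Diophantine system has a solution in positive integers.
After adding unknowns, we may assume that every equation has the form
$n_i=1$, $n_i=n_j$, $n_i+n_j=n_k$ or $n_in_j=n_k$, with distinct indices.

\begin{lemma}
\label{lm:dioph}
From such a system, one can compute an integer $r$ and positive rationals $c_\bg$ and $c'_\bg$, $\bg\in\cG^r$, such that the function
\[L(\nu_1,\ldots,\nu_r)=\sum_{\bg\in\cG^r}c_\bg\prod_{i=1}^r d(g_i,\nu_i)\]
and the function $L'$ defined in the same way by $c'_\bg$ have the following properties.
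\begin{itemize}
\item[(a)] $L=L'$ when all $\nu_i$ are increasing segments.
\item[(b)] $L(\nu_1,\ldots,\nu_r)\le\max L-\max_i\Delta(\nu_i)$, and the same holds for $L'$.
\item[(c)] $\max L\ge\max L'$, with equality exactly if the system has no solution.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n_1,\ldots,n_{r-1}$ be the unknowns.
In terms of $x_i=1/n_i$, each equation reads $E=0$, where $E$ is a multilinear polynomial with integer coefficients. Consider
\[P=x_r\Bigl(x_1^2\cdots x_{r-1}^2-\sum_E E^2\Bigr)\]
and let $\lambda\ge 0$ be its maximum over $\{0,1,1/2,1/3,\ldots\}^r$.
On this set, every non-zero value of $\lvert E\rvert$ is at least $x_1\cdots x_{r-1}$.
So $\lambda>0$ exactly if the system has a solution.

The polynomial $P$ has degree at most two in each variable.
Expand it and replace $x_i$ with $\xi(\nu_i)$ and $x_i^2$ with $\eta(\nu_i)$.
The resulting function is affine in each pair $(\xi(\nu_i),\eta(\nu_i))$.
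By Proposition~\ref{prop:hull}, its maximum is $\lambda$, and this is attained with $\Delta(\nu_i)=0$ for all $i$.
Write the function as $\sum_\bg p_\bg\prod_i d(g_i,\nu_i)$, where $\bg$ runs over all $r$-tuples of permutations of size three.
Set $C=1+\max\lvert p_\bg\rvert$, and let $c_\bg=C+p_\bg$ and $c'_\bg=C$ for $\bg\in\cG^r$.
The tuples outside $\cG^r$ have total probability at least $\max_i\Delta(\nu_i)$,
so $L\le C+\lambda-\max_i\Delta(\nu_i)$ and $L'\le C-\max_i\Delta(\nu_i)$.
Hence, $\max L=C+\lambda$ and $\max L'=C$, and both functions equal $C$ at increasing segments.
\end{proof}

\subsection{The pattern and the host}

Fix ten distinct simple permutations $\varphi_0,\ldots,\varphi_9$ of the same size, each containing $321$.
They exist since a positive proportion of all permutations are simple~\cite{AlbAK03}.
The \emph{key} $\varphi_t$ is the scheme on $\varphi_t$ with all entries heavy and increasing.
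A \emph{leaf} is a single light entry or one of the schemes
\[V=(\nearrow\ominus\nearrow)\,\oplus\searrow\qquad\mbox{and}\qquad W_h=\;\searrow\oplus\cdots\oplus\searrow\quad\mbox{($h$ entries)}.\]
The points $u_i=(2i,2i+2)$, $0\le i\le n$, and $v_i=(2i+1,2i-1)$, $i\in[n]$, form a permutation
whose only inversions are the pairs $u_{i-1}v_i$ and $u_iv_i$; in particular, it avoids $321$.
For $n\ge 2$, the \emph{zigzag} $\langle X_1,\ldots,X_n\rangle_t$ is the scheme obtained
by substituting the key $\varphi_t$ for every $u_i$ and the scheme $X_i$ for $v_i$.
We require every argument $X_i$ to be a leaf or a zigzag with an index smaller than $t$.

Any skew sum of keys and zigzags is separated.
Indeed, two entries in the same leaf have disjoint pieces by inspection, and any other two entries are separated by an entry of a key.
If one of them is in a key, this follows from the simplicity of that key.
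Otherwise, the leaf of the first entry is an argument of a zigzag, and
some key of this zigzag forms inversions with exactly one of the two entries.

Let $P$ and $H$ be leaves or skew sums of keys and zigzags, and consider a copy of an inflation of $P$ in a blow-up of $H$.
For each key of $P$, apply Lemma~\ref{lm:simple} to the smallest subexpression of $H$ whose parts contain its points.
We see that the key either lies inside one light part or is a standard copy in a key of $H$ with the same index.
We call the copy \emph{regular} if the latter holds for every key.
Two keys of $P$ cannot use the same key of $H$, since there would be both inversions and non-inversions between them.
For a parameter $M_0$, which will be fixed later,
we write $Z(P,H)$ for the measure of the regular copies of the $M_0$-inflation of $P$ in a blow-up of $H$.
If $H$ has no light entries, this is a polynomial in the masses $x_j$ of the parts.

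\begin{lemma}
\label{lm:zigzag}
If $P=\langle P_1,\ldots,P_m\rangle_t$ and $H=\langle H_1,\ldots,H_n\rangle_t$, then
\[Z(P,H)=\sum_{s=0}^{n-m}\kappa_s\cdots\kappa_{s+m}\prod_{i=1}^m Z(P_i,H_{s+i}),\]
where $\kappa_i$ is the product of $x_j^{M_0}/M_0!$ over the entries $j$ of the key of $H$ at $u_i$.
\end{lemma}

\begin{proof}
The keys $\varphi_t$ of $P$ use distinct keys $\varphi_t$ of $H$ in the same order.
A point of $P_i$ forms inversions with two consecutive keys of $P$.
In $H$, only a point of some $H_j$ forms inversions with two keys $\varphi_t$, and these are the keys at $u_{j-1}$ and $u_j$.
So the keys used are consecutive and every $P_i$ lies in the argument between its two keys.
Conversely, every such placement yields a copy.
\end{proof}

Let $Q\ne 0$ be a polynomial with non-negative coefficients and let $\one$ be the all-ones vector.
The \emph{load} of a variable $x_j$ in $Q$ is $\frac{\partial Q}{\partial x_j}(\one)/Q(\one)$.
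Loads add up when polynomials are multiplied, and they are averaged when polynomials with the same value at $\one$ are added.
A family of polynomials is \emph{balanced} with respect to a partition of the variables into \emph{classes} if
\begin{itemize}
\item every member is homogeneous in each class, of a degree depending only on the class, and
\item in every member, the variables of each class have equal loads.
\end{itemize}
A vector is \emph{uniform} if it is constant on each class.
By homogeneity, the gradient of every member at a uniform vector is uniform, and
the ratios between the members are the same at all positive uniform vectors.

The four polynomials $Z(g,V)$, $g\in\cG$, are not balanced. The next lemma repairs this by adding monotone patterns as ballast.

\begin{lemma}
\label{lm:ballast}
There are zigzags $H$ and $P_g$, $g\in\cG$, with index $8$ such that $H$ has no light entries and the family $Z(P_g,H)$, $g\in\cG$, is balanced.
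All leaves of $P_g$ are light entries, and the four schemes $P_g$ differ only in the permutations that the leaves carry.
One leaf, the same for all $g$, carries $g$.
Every other leaf carries a monotone permutation whose size is $3$ or $5$ and does not depend on $g$.
\end{lemma}

\begin{proof}
For $X\in\{V,W_5\}$, set $H_0(X)=X$ and
\[H_t(X)=\langle H_{t-1}(W_5),\,H_{t-1}(X),\,H_{t-1}(X),\,H_{t-1}(W_5)\rangle_t.\]
The entries of $H_0(X)$ form one class, which we call \emph{central}.
In $H_t(X)$, we merge each class of the first argument with its counterpart in the fourth,
each class of the second argument with its counterpart in the third, and
each entry of the first key with its counterpart in the last key.
The entries of the other three keys are classes by themselves.
The central class of $H_t(X)$ comes from those of the second and third arguments, so it consists of $2^t$ copies of $X$.

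For a function $f$ from $\{0,1\}^t$ to permutations, we define a scheme $P(f)$.
If $t=0$, it is a light entry carrying the only value of $f$.
Otherwise, $P(f)=\langle P(f_0),P(f_1),P(f_0)\rangle_t$, where $f_i$ is obtained by fixing the first coordinate to $i$.
Suppose that all values of $f$ except possibly $f(1,\ldots,1)$ are monotone of size at most five, and that $Z(f(1,\ldots,1),X)\ne 0$.
We claim that $Z(P(f),H_t(X))$ is non-zero and has the following properties:
\begin{itemize}
\item it is homogeneous in each class, of a degree determined by the sizes of the values of $f$,
\item its loads are equal within each non-central class, and
\item its loads on each central copy of $X$ are the averages of those of the $2^t$ polynomials $Z(f(w),X)$.
\end{itemize}
This follows by induction on $t$.
By Lemma~\ref{lm:zigzag}, the polynomial is a sum of two products, which have the same degrees in the classes and the same value at $\one$.
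Each middle argument hosts $P(f_0)$ in one product and $P(f_1)$ in the other.
Each outer argument hosts $P(f_0)$ in exactly one product, and each outer key is used in exactly one product.
The loads in the outer arguments are equal within all classes because $Z(g,W_5)$ is symmetric for monotone $g$.

We take $H=H_8(V)$ and $P_g=P(f)$ with $f(1,\ldots,1)=g$.
It remains to choose the other $255$ values of $f$ so that the loads in the central class are equal.
Let $a$ and $b$ be the masses of the increasing parts of $V$ and let $z$ be the mass of the decreasing part.
The table lists $Z(\cdot,V)$ and the difference between the loads of $a$ and $z$; the loads of $a$ and $b$ always coincide.
\[
\begin{array}{c|c|r}
123 & (a^3+b^3)/6+(a^2+b^2)z/2 & 3/8\\
132 & (a+b)z^2/2 & -12/8\\
213 & abz & 0\\
321 & z^3/6 & -24/8\\
12345 & (a^5+b^5)/120+(a^4+b^4)z/24 & 10/8\\
54321 & z^5/120 & -40/8
\end{array}
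\]
Let the values at $63$ fixed arguments have size three, with $p$ of them increasing, and
let the remaining $192$ values have size five, with $q$ of them increasing.
If $e_g/8$ is the difference listed for $g$, then the differences sum to zero exactly if $27p+50q=9192-e_g$.
For every $g\in\cG$, this equation has a solution with $0\le p\le 49$ and $0\le q\le 192$.
\end{proof}

We now define the pattern. Let $N=4^r$ and enumerate $\cG^r$.
If $\bg$ is the $i$-th tuple, then the $i$-th \emph{letter} is
\[\Lambda_i=\langle P_{g_1},\ldots,P_{g_r},\,e_1,\ldots,e_{2N}\rangle_9,\]
where $e_i$ is a light entry carrying $12$ and every other $e_j$ is a light entry carrying $21$. We set
\[\cA=\varphi_0\ominus\Lambda_1\ominus\cdots\ominus\Lambda_N\ominus\Lambda_N\ominus\cdots\ominus\Lambda_1\]
and let $A$ be the $M_0$-inflation of $\cA$, where $M_0>r$.

The host depends on integers $h_1,\ldots,h_{2N}\ge 2$.
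Obtain $H^*$ from $P_g$ by letting the leaf that carries $g$ carry the permutation $1$ and replacing every other leaf with $W_5$.
The \emph{normal slot} and the \emph{special slot} are
\[\langle H,\ldots,H,\,W_2,\ldots,W_2\rangle_9\qquad\mbox{and}\qquad\langle H^*,\ldots,H^*,\,W_{h_1},\ldots,W_{h_{2N}}\rangle_9,\]
with $r$ arguments of the first kind and $2N$ of the second.
Let $\cB_0$ be the skew sum of the key $\varphi_0$, $2N$ normal slots, the special slot and $2N$ further normal slots, in this order.
The scheme $\cB$ is obtained from $\cB_0$ by inserting a heavy decreasing entry, called a \emph{pin},
immediately to the right of every heavy entry, so that the pins form a decreasing sequence above $\cB_0$.
The scheme $\cB'$ is defined in the same way with $W_{h_i}$ and $W_{h_{N+i}}$ exchanged for every $i\in[N]$.
We identify the entries of $\cB$ and $\cB'$ through this exchange. Both schemes have exactly $r$ light entries.

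\begin{lemma}
\label{lm:host}
The schemes $\cB$ and $\cB'$ are simple, and any two of their entries are separated by a heavy entry.
\end{lemma}

\begin{proof}
Two entries of $\cB_0$ are separated by a pin if they are in the same leaf, and by an entry of a key otherwise.
Two pins are separated by the entry preceding the second one.
Let $p$ be the lowest pin, which is the last entry, and let $t$ be the highest entry of $\cB_0$, which is in $\varphi_0$.
A pin and an entry of $\cB_0$ are separated by $p$ or $t$ unless they are $p$ and $t$, which are separated by other pins.

Consider an interval with at least two entries.
If it had no pin, then all its entries except the last would be light,
so it could not contain a heavy entry separating its first and last entries.
Hence, it contains a pin and, since no two pins are adjacent, an entry of $\cB_0$.
So it contains $p$ and $t$, and then all entries to the right of $t$, including the lowest one.
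Therefore, it contains all of $\cB_0$ and all pins.
\end{proof}

The two highest points of $A$ form an increasing pair in $\varphi_0$.
So in a copy of $A$ in a blow-up of $\cB$, only the highest point can lie in a pin.
We call the copy \emph{regular} if its points outside the pins form a regular copy.
Let $R(x,\nu)$ be the measure of regular copies of $A$ in the blow-up of $\cB$
with heavy masses $x$ and light parts $\nu=(\nu_1,\ldots,\nu_r)$, and define $R'$ in the same way for $\cB'$.

\begin{lemma}
\label{lm:count}
One can compute $h_1,\ldots,h_{2N}$ and a partition of the heavy entries into classes such that
the following holds for all uniform $x$ and all $\nu$.
The gradients of $R$ and $R'$ with respect to $x$ are uniform, and
\[R(x,\nu)=R_0(x)+R_1(x)L(\nu)\prod_{i=1}^r\lvert\nu_i\rvert^3,\qquad R'(x,\nu)=R_0(x)+R_1(x)L'(\nu)\prod_{i=1}^r\lvert\nu_i\rvert^3,\]
where $R_0$ and $R_1\ne 0$ are polynomials with non-negative coefficients and $R_1$ is homogeneous of degree $\lvert A\rvert-3r$.
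\end{lemma}

\begin{proof}
In a regular copy, the key $\varphi_0$ is standard,
except that its highest point may lie in the pin that follows the highest entry of $\varphi_0$.
This contributes a factor $\Gamma(x)$ independent of the rest of the copy.
We make each pin and each entry of $\varphi_0$ a class by itself.

Points in different slots form inversions.
The keys $\varphi_9$ of a letter form no inversions with each other, and
every other point of the letter forms no inversions with at least one of them.
So each letter lies in one slot and uses all its keys $\varphi_9$.
Hence, the letters occupy distinct slots in their order, and Lemma~\ref{lm:zigzag} gives
\[R(x,\nu)=\Gamma(x)\Bigl(Q_0(x)+\sum_{\bg\in\cG^r}Q_\bg(x)\prod_{i=1}^rZ(g_i,\nu_i)\Bigr).\]
Here $Q_0$ accounts for the copies that avoid the special slot, and
$Q_\bg$ for those in which the special slot hosts the letter of $\bg$.

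By Lemma~\ref{lm:ballast}, the polynomials counting the $N$ letters in a normal slot form a balanced family,
where each $W_2$ is one class and each entry of a key $\varphi_9$ is a class by itself.
In particular, their loads do not depend on the letter.
We merge the corresponding classes of all $4N$ normal slots.
In the special slot, each leaf $W_h$ is one class and each entry of a key is a class by itself.
Such a leaf contributes a symmetric homogeneous polynomial whose degree does not depend on the letter.

Let $\bg$ be the $i$-th tuple. Its letter occurs in $\cA$ twice, in the places $i$ and $2N+1-i$.
For each occurrence, there are $\binom{2N}{i-1}\binom{2N}{2N-i}$ ways to assign normal slots to the other letters, and
all these assignments contribute equally at $\one$.
Since the two occurrences are symmetric, every normal slot is used in the same proportion $(2N-1)/(4N)$ of the assignments.
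So the family $Q_\bg$, $\bg\in\cG^r$, is balanced.
The single polynomial $Q_0$ is balanced for the same reason, and it is the same for $\cB$ and $\cB'$.
This proves the claim on gradients.

At $\one$, we have $Z(21,W_h)=h/2$ and $Z(12,W_h)=(h-1)h/2$.
Therefore, $Q_\bg(\one)=\omega_i(h_i-1)h_1\cdots h_{2N}$, where $\omega_i$ is a positive rational that does not depend on $h_1,\ldots,h_{2N}$.
For $\cB'$, the factor $h_i-1$ is replaced with $h_{N+i}-1$, and the degrees in all classes are unchanged.
We set $h_i=1+qc_\bg/\omega_i$ and $h_{N+i}=1+qc'_\bg/\omega_i$, where $q$ is a common denominator.
At uniform vectors, the polynomials $Q_\bg$ are then $c_\bg$ times one monomial for $\cB$, and $c'_\bg$ times the same monomial for $\cB'$.
\end{proof}

\subsection{The reduction}

We need one more lemma, which fixes $M_0$.

\begin{lemma}
\label{lm:alpha}
One can compute $M_0>r$ such that the following holds.
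If $b_\rho\ge 0$ and $\sum_\rho b_\rho\lvert\rho\rvert^3\le 2^{-M_0}$, where each $\rho$ contains an inflation of $\cB$ or $\cB'$,
then every maximizer $\alpha$ of $d(A,\alpha)+\sum_\rho b_\rho d(\rho,\alpha)$ has zero density of all inflations of $\cB$ and $\cB'$.
The value of $M_0$ does not depend on $h_1,\ldots,h_{2N}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:rigid}, $\alpha$ is a blow-up of $\cA$.
We use the notation from its proof; recall that $m(x)\ge m_*/2\ge M_0^{-O(1)}$.
Let $\Delta$ be the maximum of $\Delta(\alpha_j)$ over the light parts $\alpha_j$.
As in the proof of Lemma~\ref{lm:count}, every regular copy of $A$ in $\alpha$ places each letter in its own position,
so it is standard by Lemma~\ref{lm:zigzag}.
By Lemma~\ref{lm:layered}, these copies have density at most $m(x)(\prod_j\delta(g_j)-c\Delta)$.

Every other copy of $A$ has a key in a light part.
A key is not layered and has more than $M_0$ points, while a light part has mass at most $15/\lvert A\rvert$.
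So these copies have density at most $e^{O(M_0)}\Delta/M_0!$.
The schemes $\cB$ and $\cB'$ contain more keys $\varphi_9$ than $\cA$,
so every copy of their inflations also has a key in a light part.
Hence, $d(\rho,\alpha)\le\lvert\rho\rvert^3\Delta$ for every $\rho$ containing such an inflation.
If $M_0$ is large and $\Delta>0$, the objective is thus smaller than $m(x)\prod_j\delta(g_j)\le\delta(A)$, which is impossible.
So $\Delta=0$ and the lemma follows.
\end{proof}

We can now prove our main result.

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Given a Diophantine system, we apply Lemmas~\ref{lm:dioph}, \ref{lm:alpha} and~\ref{lm:count}, in this order.
Let $\cT$ be the scheme obtained from $\cB$ by making its light entries heavy and increasing; each of them is a new class.
Let $T$ be the $M_1$-inflation of $\cT$, let $S$ be the $M$-inflation of $\cB$, and set
\[\sigma=A\oplus S\oplus T\oplus 1.\]
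The permutation $\sigma'=A\oplus S'\oplus T'\oplus 1$ is defined in the same way from $\cB'$.
By Lemma~\ref{lm:host}, each of these host schemes remains separated when light entries are added as first and last direct summands.
We choose $M_1\ge 150$ so that Lemma~\ref{lm:rigid} applies to $T\oplus 1$ and $T'\oplus 1$, and we then choose $M$ large.
All constants below, including $c>0$, are computable and independent of $M$, so a suitable $M$ can be computed.
We call a quantity \emph{negligible} if it is at most $e^{O(M)}/M!$.

Let $\mu$ maximize $Z(\sigma,\mu)$ among weighted permutons of mass $\lvert\sigma\rvert$.
We bring $\mu$ to a normal form in four steps, which apply equally to $\sigma'$.

\emph{Step 1: the overall structure.}
Apply Lemma~\ref{lm:rigid}, regarding $A$ and $T\oplus 1$ as carried by light entries.
We get $\mu=\alpha\oplus\beta\oplus\theta$, where $\beta$ is a blow-up of $\cB$
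with heavy masses $x_j\in[M/5,3M]$ and with light parts $\nu_i$ of masses in $[1/5,3]$.
The masses of $\alpha$ and $\theta$ are within a factor of five of $\lvert A\rvert$ and $\lvert T\rvert+1$.
The standard copies of $S$ in $\beta$ have measure
\[F(x)=\prod_j\frac{x_j^M}{M!}\prod_i\lvert\nu_i\rvert\ge e^{-O(M)}.\]
None of $A$, $S$ and $T$ is a direct sum, so in a copy of $\sigma$ each of them lies in one summand of $\mu$.
Since $\cB$ is simple, every point of $\beta$ forms an inversion with a point of any standard copy of $S$.
So if $S$ is standard in $\beta$, then $A$ lies in $\alpha$ and $T\oplus 1$ lies in $\theta$.
Otherwise, by Lemma~\ref{lm:simple}, $S$ lies in $\alpha$, in $\theta$ or in some $\nu_i$, and such copies of $\sigma$ have negligible measure.
Thus $Z(\sigma,\mu)$ differs negligibly from $Z(A,\alpha)F(x)Z(T\oplus 1,\theta)$.
As $\alpha$ and $\theta$ can be replaced with any weighted permutons of the same masses,
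both $Z(A,\alpha)$ and $Z(T\oplus 1,\theta)$ are at least $c$.

\emph{Step 2: the summand $\alpha$.}
Vary $\alpha$ while keeping its mass.
Up to an additive constant and a positive factor, $Z(\sigma,\mu)$ equals
$d(A,\alpha)$ plus negligible multiples of the densities of $A\oplus S$, $A\oplus S\oplus T$ and $\sigma$ in $\alpha$.
By Lemma~\ref{lm:alpha}, we have $Z(S,\alpha)=Z(S',\alpha)=0$.

\emph{Step 3: the summand $\theta$.}
Suppose that $\theta=\theta_1\oplus\cdots\oplus\theta_k\oplus\theta_{>k}$ with $\lvert\theta_{>k}\rvert>0$; initially, $k=0$.
Vary $\theta_{>k}$ while keeping its mass. Up to an additive constant, $Z(\sigma,\mu)$ equals
\[a_1Z(T\oplus 1,\theta_{>k})+a_2Z(S\oplus T\oplus 1,\theta_{>k})+Z(\sigma,\theta_{>k}),\]
where $a_1\ge cF(x)$ and $a_2\le M^{O(1)}$.
In terms of densities, the last two coefficients are negligible relative to the first.
This holds uniformly in $k$, since they contain higher powers of $\lvert\theta_{>k}\rvert\le\lvert\theta\rvert$.
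By Lemma~\ref{lm:rigid}, $\theta_{>k}=\theta_{k+1}\oplus\theta_{>k+1}$,
where $\theta_{k+1}$ is a blow-up of $\cT$ and $c\lvert\theta_{>k}\rvert\le\lvert\theta_{>k+1}\rvert\le\lvert\theta_{>k}\rvert/2$.
Hence, $\theta$ is an infinite direct sum $\theta_1\oplus\theta_2\oplus\cdots$ of blow-ups of $\cT$.

We claim that the vector $y$ of the masses of each $\theta_k$ is uniform.
Let $s=\lvert\theta_{>k}\rvert$; every $y_j$ is within a constant factor of $s$.
All copies of $S$ and $T$ in $\theta_k$ are standard, so a copy of $\sigma$ has at most one of its four summands in $\theta_k$.
When the mass of $\theta_k$ is fixed, $Z(\sigma,\mu)$ is therefore a constant plus
\[a_TZ(T,\theta_k)+a_SZ(S,\theta_k)+a_AZ(A,\theta_k),\]
where $a_T\ge cF(x)s$, $a_S\ge 0$ and $a_A\le s^{\lvert S\rvert+\lvert T\rvert+1}/\lvert S\rvert!$.
Replace $y$ with the vector $\bar y$ of its averages over the classes, and set $\varepsilon=\|y-\bar y\|/s$.
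The monomial $Z(S,\theta_k)$ does not decrease, and the monomial $Z(T,\theta_k)$ increases by at least $cs^{\lvert T\rvert}\varepsilon^2$.
All copies of $A$ in $\theta_k$ are regular,
so the gradient of $Z(A,\theta_k)$ at $\bar y$ is orthogonal to $y-\bar y$ by Lemma~\ref{lm:count}.
Hence, $Z(A,\theta_k)$ changes by $O(s^{\lvert A\rvert}\varepsilon^2)$.
The loss is a negligible multiple of the gain, and we conclude that $y=\bar y$.

\emph{Step 4: the summand $\beta$.}
Set $a=Z(A,\alpha)Z(T\oplus 1,\theta)$, $w=Z(S\oplus T\oplus 1,\theta)$ and $\Delta=\max_i\Delta(\nu_i)$.
The number $w$ is negligible.
On the other hand, all parts of $\theta_1$ have mass at least $M_1/25\ge 6$, so placing $S$ in $\theta_1$ shows that
\[w\ge c\,\frac{6^{\lvert S\rvert}}{\lvert S\rvert!},\qquad\mbox{whereas}\qquad Z(S,\nu_i)\le\lvert S\rvert^3\Delta\,\frac{3^{\lvert S\rvert}}{\lvert S\rvert!}.\]
So the copies of $\sigma$ with $S$ in some $\nu_i$ have measure at most $w\Delta$.
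An irregular copy of $A$ in $\beta$ has a non-layered set of more than $3r$ points in some $\nu_i$,
so these copies have measure $O(M^{\lvert A\rvert-3r-1}\Delta)$.
By Step 2, $S$ never lies in $\alpha$. Hence, the copies of $\sigma$ that meet $\beta$ have measure
\begin{equation}
aF(x)+w\left(R(x,\nu)+O(M^{\lvert A\rvert-3r-1}\Delta)\right).
\label{eq:beta}
\end{equation}
Let $\bar x$ be the vector of the averages of $x$ over the classes and set $\varepsilon=\|x-\bar x\|/M$.
Let $\nu^*$ maximize $L$ and have the same masses as $\nu$; note that $\Delta(\nu^*_i)=0$ by Lemma~\ref{lm:dioph}(b).
We have $F(x)\le(1-c\varepsilon^2)F(\bar x)$, and Lemmas~\ref{lm:count} and~\ref{lm:dioph}(b) give
\[R(x,\nu)\le R(\bar x,\nu^*)+O(M^{\lvert A\rvert}\varepsilon^2)-cM^{\lvert A\rvert-3r}\Delta.\]
Therefore, replacing $(x,\nu)$ with $(\bar x,\nu^*)$ does not decrease \eqref{eq:beta}.

We have shown that $\sigma$ has an optimal weighted permuton $\mu=\alpha\oplus\beta\oplus\theta_1\oplus\theta_2\oplus\cdots$ in \emph{normal form}:
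$\alpha$ avoids $S$ and $S'$, all mass vectors are positive and uniform, and the light parts of $\beta$ maximize $L$.
For every weighted permuton in normal form, the four summands of a copy of $\sigma$ lie in four different summands of $\mu$.
Writing $\theta_{-1}=\alpha$ and $\theta_0=\beta$, we obtain
\begin{equation}
Z(\sigma,\mu)=\sum_{-1\le i<j<k<\ell}Z(A,\theta_i)\,Z(S,\theta_j)\,Z(T,\theta_k)\,\lvert\theta_\ell\rvert.
\label{eq:final}
\end{equation}
The same holds for $\sigma'$, with $\cB'$ and $L'$.
A normal form for either permutation yields one for the other:
we keep $\alpha$ and all the masses, exchange $\cB$ with $\cB'$, and exchange a maximizer of $L$ with a maximizer of $L'$.

Compare \eqref{eq:final} for two corresponding normal forms.
The factors counting $S$ and $T$ are monomials in the masses, and they agree with those counting $S'$ and $T'$.
The factors $Z(A,\theta_i)$ with $i\ge 1$ agree by Lemmas~\ref{lm:count} and~\ref{lm:dioph}(a).
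By Lemma~\ref{lm:count}, the factors $Z(A,\beta)$ differ by a positive multiple of $\max L-\max L'$, and so do the two sums.
If the system has no solution, this difference is zero by Lemma~\ref{lm:dioph}(c), and $\delta(\sigma)=\delta(\sigma')$.
If the system has a solution, then starting from an optimal normal form for $\sigma'$ shows that $\delta(\sigma)>\delta(\sigma')$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AlbA05}
M.~H. Albert and M.~D. Atkinson: \emph{Simple permutations and pattern restricted permutations}, Discrete Math. \textbf{300} (2005), 1--15.

\bibitem{AlbAHHS02}
M.~H. Albert, M.~D. Atkinson, C.~C. Handley, D.~A. Holton and W.~Stromquist: \emph{On packing densities of permutations}, Electron. J. Combin. \textbf{9} (2002), R5.

\bibitem{AlbAK03}
M.~H. Albert, M.~D. Atkinson and M.~Klazar: \emph{The enumeration of simple permutations}, J. Integer Seq. \textbf{6} (2003), Article 03.4.4.

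\bibitem{Bak75}
A.~Baker: Transcendental Number Theory, Cambridge University Press, 1975.

\bibitem{BalHLPUV15}
J.~Balogh, P.~Hu, B.~Lidick\'y, O.~Pikhurko, B.~Udvari and J.~Volec: \emph{Minimum number of monotone subsequences of length 4 in permutations}, Combin. Probab. Comput. \textbf{24} (2015), 658--679.

\bibitem{Bol76}
B.~Bollob\'as: \emph{Relations between sets of complete subgraphs}, Proc. Fifth British Combinatorial Conference (1976), 79--84.

\bibitem{BorFW26}
J.~Borga, V.~F\'eray and P.~Winkler: \emph{Permutons}, preprint arXiv:2611.12104 (2026).

\bibitem{CheLMW24}
H.~Chen, Y.~Lin, J.~Ma and F.~Wei: \emph{Undecidability of polynomial inequalities in tournaments}, preprint (2024).

\bibitem{ErdLS79}
P.~Erd\H os, L.~Lov\'asz and J.~Spencer: \emph{Strong independence of graphcopy functions}, Graph theory and related topics (1979), 165--172.

\bibitem{GarKMP23}
F.~Garbe, D.~Kr\'al', A.~Malekshahian and R.~Penaguiao: \emph{The dimension of the feasible region of pattern densities}, preprint arXiv:2309.10203 (2023).

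\bibitem{Has02}
P.~A. H\"ast\"o: \emph{The packing density of other layered permutations}, Electron. J. Combin. \textbf{9}(2) (2002), R1.

\bibitem{HatHN14}
H.~Hatami, J.~Hirst and S.~Norine: \emph{The inducibility of blow-up graphs}, J. Combin. Theory Ser. B \textbf{109} (2014), 196--212.

\bibitem{HatN11}
H.~Hatami and S.~Norine: \emph{Undecidability of linear inequalities in graph homomorphism densities}, J. Amer. Math. Soc. \textbf{24} (2011), 547--565.

\bibitem{HopKMRS13}
C.~Hoppen, Y.~Kohayakawa, C.~G. Moreira, B.~R\'ath and R.~M. Sampaio: \emph{Limits of permutation sequences}, J. Combin. Theory Ser. B \textbf{103} (2013), 93--113.

\bibitem{KenKRW20}
R.~Kenyon, D.~Kr\'al', C.~Radin and P.~Winkler: \emph{Permutations with fixed pattern densities}, Random Struct. Algor. \textbf{56} (2020), 220--250.

\bibitem{Mas90}
P.~Massart: \emph{The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality}, Ann. Probab. \textbf{18} (1990), 1269--1283.

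\bibitem{Mat70}
Yu.~V. Matiyasevich: \emph{The Diophantineness of enumerable sets}, Dokl. Akad. Nauk SSSR \textbf{191} (1970), 279--282.

\bibitem{PreS10}
C.~B. Presutti and W.~Stromquist: \emph{Packing rates of measures and a conjecture for the packing density of 2413}, Permutation Patterns, London Math. Soc. Lecture Note Ser. \textbf{376} (2010), 287--316.

\bibitem{Pri97}
A.~L. Price: \emph{Packing densities of layered patterns}, Ph.D. thesis, University of Pennsylvania (1997).

\bibitem{SliS18}
J.~Slia\v{c}an and W.~Stromquist: \emph{Improving bounds on packing densities of 4-point permutations}, Discrete Math. Theor. Comput. Sci. \textbf{19} (2018).

\end{thebibliography}
\end{document}
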